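\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Inhomogeneous NLS above the ground state]{Soliton resolution slightly above the ground state for the non-radial inhomogeneous NLS}
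\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miao, Murphy and Zheng proved scattering below the ground state for the non-radial $3d$ cubic NLS with coefficient $|x|^{-b}$, $0<b<\frac12$. We show that slightly above the ground state, a bounded solution either scatters or is trapped by the ground state. For every sufficiently small $b$, a trapped solution converges in $H^1$ to a soliton plus a free wave. The main ingredient is a proof of the Fermi golden rule, whose order tends to infinity as $b\to0$, for the internal mode created by the broken translation symmetry.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of $H^1$ solutions to
\begin{equation}\label{inls}
(i\partial_t+\Delta)u+|x|^{-b}|u|^2u=0,\qquad (t,x)\in\R\times\R^3,
\end{equation}
with $0<b<\frac12$. The flow conserves
\[
M[u]=\int|u|^2\,dx\qtq{and}E[u]=\int\tfrac12|\nabla u|^2-\tfrac14|x|^{-b}|u|^4\,dx .
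\]
The ground state $Q$ is the unique positive radial $H^1$ solution of $\Delta Q-Q+|x|^{-b}Q^3=0$. Set $f_\mu(x)=\mu^{1-b/2}f(\mu x)$. The map $u(t)\mapsto u(\mu^2t)_\mu$ preserves \eqref{inls} and $M[f_\mu]=\mu^{-1-b}M[f]$, so any nonzero solution can be rescaled to have the mass of $Q$. With this normalization, the theorem of Miao, Murphy and Zheng \cite{MMZ}, proved for radial data by Farah and Guzm\'an \cite{FG}, reads as follows.

\begin{theorem}\label{T:MMZ}
If $M[u_0]=M[Q]$, $E[u_0]<E[Q]$ and $\|\nabla u_0\|_{L^2}<\|\nabla Q\|_{L^2}$, then the solution with data $u_0$ is global and scatters in $H^1$ in both time directions.
\end{theorem}

Our aim is to go past both thresholds. Given an arbitrary $C_*>0$, we consider forward-global solutions with
\begin{equation}\label{hyp}
M[u]=M[Q],\qquad E[u]\le E[Q]+\eps,\qquad \limsup_{t\to\infty}\|\nabla u(t)\|_{L^2}\le C_* .
\end{equation}
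The solutions in Theorem~\ref{T:MMZ} satisfy \eqref{hyp} with $C_*=\|\nabla Q\|_{L^2}$. Write $\dist(f)=\inf_\theta\|f-e^{i\theta}Q\|_{H^1}$.

\begin{theorem}\label{T:trap}
Let $0<b<\frac12$ and $C_*,\delta>0$. There is $\eps>0$ such that every solution obeying \eqref{hyp} either scatters as $t\to\infty$ or satisfies $\limsup_{t\to\infty}\dist(u(t))\le\delta$.
\end{theorem}

Our main result identifies the asymptotics in the second case.

\begin{theorem}\label{T}
There is $b_0>0$ such that for every $0<b<b_0$ and every $C_*>0$ there is $\eps>0$ with the following property. If $u$ obeys \eqref{hyp}, then there is $u_+\in H^1$ such that either
\[
\lim_{t\to\infty}\|u(t)-e^{it\Delta}u_+\|_{H^1}=0,
\]
or, for some $\mu_+>0$ and some real function $\theta(t)$,
\[
\lim_{t\to\infty}\|u(t)-e^{i\theta(t)}Q_{\mu_+}-e^{it\Delta}u_+\|_{H^1}=0 .
\]
\end{theorem}

There is no symmetry, variance, spectral or nonresonance hypothesis, and no value of $b\in(0,b_0)$ is excluded. One would like Theorem~\ref{T} for all $0<b<\frac12$, with $\eps$ independent of $C_*$. We have not proved this, and our $b_0$ is not explicit. Smallness of $b$ is used to import the known spectral theory of the case $b=0$ (Theorem~\ref{T:spec}) and to verify the Fermi golden rule.

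Let us place these results among earlier ones. Theorem~\ref{T:MMZ} was extended to other powers, dimensions and values of $b$ in \cite{CFGM,CC1,DK}, and was given a short proof in \cite{Mur}. Solutions with $M[u]=M[Q]$ and $E[u]=E[Q]$ were classified by Campos and Murphy \cite{CM}; the range $0<b<1$ was reached in \cite{CFM}. Above this level, \cite{CC2,DK} give sufficient conditions for scattering and for blowup. The scattering criterion there keeps the potential energy below that of $Q$, and so says nothing about solutions that stay near the soliton. For $b=0$, Nakanishi and Schlag \cite{NS} proved soliton resolution for radial solutions slightly above the ground state, building on \cite{Sch,Bec}.

The non-radial problem with $b>0$ has a feature that is absent when $b=0$. The soliton can no longer be translated freely, and for small $b$ it oscillates about the origin with a frequency $0<\lambda\lesssim\sqrt b$. The linearized equation does not damp this triply degenerate internal mode. Damping can only come from its $N$th harmonic, where $N$ is the least integer with $N\lambda>1$, and only if a certain coefficient is nonzero. This is the nonlinear Fermi golden rule \cite{Sig,SW}. For solitons oscillating in a potential well it was studied in \cite{GS,Gang,GW}. It is usually imposed as a hypothesis, along with $(N-1)\lambda\ne1$; see e.g.\ \cite{CuM}. At second order it has been verified near the $1d$ cubic equation \cite{Mar,Ria,CuM2}.

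We prove the Fermi golden rule for all small $b$ in Proposition~\ref{P}. The idea is to follow the terms of highest angular momentum in the expansion of the oscillating soliton. They solve a closed hierarchy of cooperative radial systems, so they are all positive, and a positive source cannot fail to radiate at the low wave number $\sqrt{N\lambda-1}$. Grading by angular momentum also lets us allow $(N-1)\lambda=1$.

Several of our other tools are borrowed. The virial argument in Section~\ref{S:trap} is that of Duyckaerts and Roudenko \cite{DR}. Our approximate solutions are a version of the refined profiles of Cuccagna and Maeda \cite{CuM}. The use of Wiener's lemma and the treatment of the time-dependent phase follow Beceanu \cite{Bec} and Beceanu--Goldberg \cite{BG}. The double Duhamel argument is taken from Tao \cite{Tao}.

Section~\ref{S:notation} contains notation and the linear theory. Theorem~\ref{T:trap} is proved in Section~\ref{S:trap}. In Section~\ref{S:Proof} we deduce Theorem~\ref{T} from Proposition~\ref{P}, whose proof occupies Section~\ref{S:P}.

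\section{Notation and preliminaries}\label{S:notation}

Throughout,
\[
r=|x|,\quad K=r^{-b},\quad F(u)=K|u|^2u,\quad V=KQ^2,\quad \Lambda=1-\tfrac b2+x\cdot\nabla .
\]
Solutions belong to $C_tH^1$ and satisfy $\nabla u\in L_t^{8/3}L_x^4$ locally in time \cite{Guz}. They are unique in $L_t^\infty H^1$, by Strichartz estimates and the bound $\|F(u)-F(v)\|_{L^{4/3}}\lesssim(\|u\|_{H^1}^2+\|v\|_{H^1}^2)\|u-v\|_{L^4}$. We quote two results valid for $0<b<\frac12$.

\begin{lemma}[{\cite[Proposition 2.1]{Mur}}]\label{L:crit}
For each $C_1$ there are $R_0,c_0>0$ such that a solution with $\sup_{t\ge0}\|u(t)\|_{H^1}\le C_1$ and $\liminf_{t\to\infty}\int_{r\le R_0}|u(t)|^2\,dx\le c_0$ scatters forward in time.
\end{lemma}

\begin{lemma}[{\cite[Proposition 4.1]{CM}}]\label{L:mod}
If $M[u]=M[Q]$, $E[u]=E[Q]$, and $\mathsf d(t)=\|\nabla u(t)\|_{L^2}^2-\|\nabla Q\|_{L^2}^2$ is sufficiently small in absolute value, then $\dist(u(t))\lesssim|\mathsf d(t)|$.
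\end{lemma}

For the rest of this section $b\le\frac14$. Let $X=L^4+L^8$ and $X'=L^{4/3}\cap L^{8/7}$. The dispersive and Strichartz estimates give
\begin{equation}\label{disp}
\begin{gathered}
\|e^{it\Delta}\|_{X'\to X}\lesssim\omega(t):=\min\{|t|^{-3/4},|t|^{-9/8}\}\in L^1(\R),\\
\|e^{it\Delta}f\|_{L_t^qX}\lesssim\|f\|_{L^2}\qtq{for}2\le q\le\tfrac83 .
\end{gathered}
\end{equation}
Multiplication by a function in $L^{4/3}\cap L^2$ maps $X$ to $X'$, and $\|Kf\|_{L^2\cap L^4}\lesssim\|f\|_{H^1}$ by the Hardy and Sobolev inequalities. Also $\|g\|_{L^4}^4\lesssim\|g\|_X\||g|^3\|_{X'}$. Hence
\begin{equation}\label{tri}
\|Kfgh\|_{X'}\lesssim\|f\|_{H^1}\|g\|_{L^4}\|h\|_X,\qquad \|g\|_{L^4}\lesssim\|g\|_X^{1/4}\|g\|_{H^1}^{3/4}.
\end{equation}

Let $\Pi_n$ be the projection onto spherical harmonics of degree $n$. It is bounded on every $L^q$, and we call its range \emph{sector $n$}. A function has \emph{angular degree} $\le n$ if it lies in the sum of the sectors $0,\dots,n$. Angular degrees add under multiplication. The linear operators introduced below commute with rotations, and hence with $\Pi_n$.

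The linearization of \eqref{inls} about $e^{it}Q$ is generated by $\cL h=i(\Delta h-h+2Vh+V\bar h)$. We identify $h$ with the pair $(h,\bar h)$ and extend real-linear operators complex-linearly to all pairs. Then $\cL=-i\cH$, where
\[
\cH=\sigma_3L,\qquad L=1-\Delta-VJ,\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J=\begin{pmatrix}2&1\\1&2\end{pmatrix}.
\]
The operator $L$ acts as $L_+=1-\Delta-3V$ on pairs $(f,f)$ and as $L_-=1-\Delta-V$ on pairs $(f,-f)$. We write $Q_0,V_0,\cH_0$ for the objects with $b=0$.

\begin{theorem}\label{T:spec}
Let $b=0$. Then $L_+$ is invertible on radial functions, $L_\pm>0$ in the sectors $n\ge2$, and $0$ is an isolated eigenvalue of $\cH_0$ of algebraic multiplicity eight. The operator $\cH_0$ has no other real eigenvalue. Moreover, $\cH_0y=\pm y$ has no nonzero solution with $\langle x\rangle^{-s}y\in L^2$ for all $s>\frac12$.
\end{theorem}

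The first assertions are classical \cite{W}. The last two were proved with computer assistance by Marzuola and Simpson \cite{MS}; see also \cite{Sch,CHS} and the work of Li and Yang \cite{LY1,LY2}.

\begin{lemma}[The internal mode]\label{L:mode}
There are constants $C>0$ and $0<\rho<\frac14$ such that the following hold for all small $b>0$.
\begin{itemize}
\item[(i)] $Q\le Ce^{-r/2}$, and $Q\to Q_0$ in $H^2$ as $b\to0$.
\item[(ii)] There are $0<\lambda\le C\sqrt b$ and bounded positive radial functions $A_1,B_1$ such that the pairs $(A_1,B_1)x_j$ are eigenfunctions of $\cH$ with eigenvalue $\lambda$. Thus
\[
\phi_1(z):=A_1\,z\cdot x+B_1\,\bar z\cdot x\qquad(z\in\C^3)
\]
satisfies $\cL\phi_1(z)=\phi_1(-i\lambda z)$. We normalize $\int_0^\infty rV(A_1+B_1)\,dr=1$.
\item[(iii)] The Riesz projection $P_0$ of $\cH$ for the disc $|\tau|<\rho$ has range
\[
\{i\alpha Q+\beta\Lambda Q+\phi_1(z):\alpha,\beta\in\R,\ z\in\C^3\}.
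\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Apply the implicit function theorem to $u=(1-\Delta)^{-1}(K\max\{u,0\}^3)$ in radial $H^2$, at $b=0$ and $u=Q_0$. The resulting solutions are positive, so they equal $Q$ by uniqueness. Then $V\le\frac34$ outside a fixed ball, and the maximum principle gives the decay.

(ii) Let $p=-\partial_1Q$ and $q=x_1Q$. Since $Q$ is radially decreasing, $p$ has the sign of $x_1$, and
\[
L_+p=b\,x_1r^{-b-2}Q^3,\qquad L_-q=2p,\qquad \langle p,q\rangle=\tfrac12M[Q].
\]
Testing a ground state of $L_+$ in sector $1$ against $p$ shows that $L_+$, and hence $L$, is positive definite in that sector. Let $\lambda>0$ be the supremum of those $\tau$ for which $L-\tau\sigma_3\ge0$ in sector $1$. Testing with $(p+\sqrt b\,q,\,p-\sqrt b\,q)$ gives
\[
\lambda\le\frac{\langle L_+p,p\rangle+bM[Q]}{\sqrt b\,M[Q]}\lesssim\sqrt b .
\]
The bottom of the spectrum of $L-\lambda\sigma_3$ in sector $1$ is $0$, which lies below the essential spectrum $[1-\lambda,\infty)$. So it is an eigenvalue. The eigenfunction has the form $(A_1,B_1)x_1$ with $A_1,B_1>0$, because the off-diagonal entries of $L$ are negative. Elliptic regularity for $(A_1,B_1)$, viewed as radial functions on $\R^5$, shows that they are bounded.

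(iii) Choose $\rho$ so that $0$ is the only point of the spectrum of $\cH_0$ with $|\tau|\le\rho$. As $V\to V_0$ in $L^2$, we have norm resolvent convergence, and $P_0$ has rank eight for small $b$. Since $\cL(iQ)=0$ and $\cL\Lambda Q=2iQ$, the stated eight-dimensional space lies in its range.
\end{proof}

The functions in (iii) are $O(e^{-r/2})$. Since $\cH^*=\sigma_3\cH\sigma_3$, the projection $P_0$ is given by pairing against $H^2$ functions with the same decay. Put $\cW h=i(2Vh+V\bar h)-P_0h$, so that $\cL-P_0=i(\Delta-1)+\cW$, and let
\[
\cD^\pm f(t)=\int_{\mp\infty}^te^{i(t-s)(\Delta-1)}f(s)\,ds .
\]
On pairs of the form $e^{-i\tau t}g$, the operator $\cD^\pm$ acts by
\[
R^\pm(\tau)=-i\bigl(\sigma_3(1-\Delta)-\tau\mp i0\bigr)^{-1}.
\]

\begin{lemma}[Linear estimate]\label{L:lin}
Let $b>0$ be small. Then $1-R^\pm(\tau)\cW$ is invertible on $X$ for every $\tau\in\R$, and $1-\cD^\pm\cW$ is invertible on $L_t^qX$ for $1\le q<\infty$. The operator $\cS^\pm=(1-\cD^\pm\cW)^{-1}\cD^\pm$ is convolution with a kernel $\cK^\pm(t):X'\to X$ whose norm is bounded by an integrable function of $t$.
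\end{lemma}

\begin{proof}
Let $w=r^{-1/8}e^{-r/4}\in L^2\cap L^4$. Multiplication by $w$ maps $X\to L^2$ and $L^2\to X'$, and $\cW=w\mathcal Bw$ with $\mathcal B$ bounded on $L^2$. For $t\neq0$ the operator $we^{it\Delta}w$ is Hilbert--Schmidt and norm-continuous in $t$, and it has norm $O(\omega(t))$. So $wR^\pm(\tau)w$ is compact, is continuous in $\tau$, and tends to $0$ as $|\tau|\to\infty$.

We use the operator-valued Wiener lemma \cite{BP} (see also \cite{BG}): if $\mathsf k$ is a Bochner integrable function on $\R$ with values in the bounded operators on $L^2$, and $1-\widehat{\mathsf k}(\tau)$ is invertible for all real $\tau$, then $(1-\mathsf k\,*)^{-1}=1+\mathsf k_1*$ with $\mathsf k_1$ integrable. Applied to the kernel $\mathsf k$ of $w\cD^\pm w\mathcal B$, it yields
\[
\cS^\pm=\cD^\pm+\cD^\pm w\mathcal B(1+\mathsf k_1*)w\cD^\pm,\qquad (1-\cD^\pm\cW)^{-1}=1+\cS^\pm\cW .
\]
By the Fredholm alternative, it therefore suffices to show that $y=R^\pm(\tau)\cW y$ with $y\in X$ forces $y=0$.

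Such a $y$ solves $(\cL-P_0+i\tau)y=0$, so $(\cL-1+i\tau)P_0y=0$. The spectrum of $\cL$ on the range of $P_0$ is imaginary, so $P_0y=0$ and
\begin{equation}\label{LS}
y=iR^\pm(\tau)\sigma_3VJy .
\end{equation}
If $|\tau|<\rho$, then $y\in H^2$ and $\cH y=\tau y$, whence $y=P_0y=0$.

Let $|\tau|\ge\rho$, and consider first \eqref{LS} with $b=0$. The function $g=V_0Jy$ decays exponentially. If $|\tau|<1$ then $y\in L^2$, and if $|\tau|=1$ then $y=O(r^{-1})$. If $\tau>1$, the reality of $\langle y,g\rangle$ forces the Fourier transform of the first component of $g$ to vanish on $|\xi|^2=\tau-1$, so again $y\in L^2$. The case $\tau<-1$ is symmetric. By Theorem~\ref{T:spec}, $y=0$. Consequently $1-iwR^\pm(\tau)\sigma_3V_0Jw^{-1}$ has an inverse on $L^2$ that is bounded uniformly in $|\tau|\ge\rho$. Since $w^{-2}V\to w^{-2}V_0$ in $L^\infty$, invertibility persists for small $b$.
\end{proof}

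If $g(z)$ is a homogeneous polynomial in $(z,\bar z)$ with coefficients in $X'$, we define its outgoing and incoming responses by
\[
\cT^\pm g(z)=\int_\R\cK^\pm(s)\,g(e^{i\lambda s}z)\,ds .
\]
Expand the pair $(g,\bar g)$ as $\sum g_{\alpha\beta}z^\alpha\bar z^\beta$. The corresponding coefficient of $\phi=\cT^\pm g$ is the unique solution $y\in X$ of
\begin{equation}\label{coef}
y=R^\pm(\tau)(\cW y+g_{\alpha\beta}),\qquad \tau=(|\alpha|-|\beta|)\lambda .
\end{equation}
It does not depend on the sign when $|\tau|<1$. Writing $D$ for the real differential in $z$, we have $D\phi[-i\lambda z]=(\cL-P_0)\phi+g$. As in the proof above, $P_0g=0$ implies $P_0\phi=0$.

\section{The proof of Theorem~\ref{T:trap}}\label{S:trap}

Suppose the theorem fails for some $C_*,\delta$. Then there are non-scattering solutions $u_n$ obeying \eqref{hyp} with $\eps=\frac1n$ and $\limsup_{t\to\infty}\dist(u_n(t))>\delta$. After a translation in time, Lemma~\ref{L:crit} gives constants independent of $n$ such that
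\begin{equation}\label{class}
\|u_n(t)\|_{H^1}\le C_1\qtq{and}\int_{r\le R_0}|u_n(t)|^2\,dx\ge c_0\qtq{for}t\ge0 .
\end{equation}
Choose $t_n\ge n$ with $\dist(u_n(t_n))\ge\delta$. Let $\mathcal C$ be the set of global solutions that obey the bounds in \eqref{class} for all $t\in\R$ and have $M\le M[Q]$ and $E\le E[Q]$.

Because $K$ decays, $\int K|f|^4\,dx$ is weakly continuous on $H^1$. By Arzel\`a--Ascoli, Rellich's theorem and uniqueness, a subsequence of $u_n(t_n+t)$ converges weakly in $H^1$, for each $t$, to an element of $\mathcal C$. In the same way, any sequence of time translates of an element of $\mathcal C$ has a subsequence converging weakly to an element of $\mathcal C$.

Let $a$ be smooth and radial, equal to $r^2$ for $r\le1$ and constant for large $r$, with $\nabla^2a\le2$. Put $a_R=R^2a(\cdot/R)$ and $\mathcal V_R[v]=2\operatorname{Im}\int\bar v\,\nabla a_R\cdot\nabla v\,dx$. For a solution $v$ we have $\frac d{dt}\mathcal V_R[v]=I_R[v]$, where
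\[
I_R[v]=\int4\operatorname{Re}\partial_{jk}a_R\,\partial_j\bar v\,\partial_kv-\Delta^2a_R|v|^2-(K\Delta a_R-\nabla a_R\cdot\nabla K)|v|^4\,dx .
\]
Denote by $I_\infty$ the same functional with weight $r^2$. Both $I_R$ and $I_\infty$ vanish at $e^{i\theta}Q$, and
\begin{equation}\label{Iinf}
I_\infty[v]=8(3+b)(E[v]-E[Q])-4(1+b)\mathsf d,\qquad \mathsf d=\|\nabla v\|_{L^2}^2-\|\nabla Q\|_{L^2}^2 .
\end{equation}

We claim that every $v\in\mathcal C$ has $M[v]=M[Q]$ and $E[v]=E[Q]$. If not, we can rescale $v$ to have mass $M[Q]$ and energy less than $E[Q]$. By \eqref{class}, $v$ does not scatter, so Theorem~\ref{T:MMZ} gives $\mathsf d(t)\ge0$ for all $t$. Then $I_\infty[v(t)]\le-c<0$. But $I_R[v]\le I_\infty[v]+C(R^{-2}+R^{-b})$, and for large $R$ this contradicts the boundedness of $\mathcal V_R[v(t)]$.

By the claim, no mass or energy is lost in the weak limits above, so they are strong in $H^1$. We obtain $v\in\mathcal C$ with precompact orbit and $\dist(v(0))\ge\delta$. Lemma~\ref{L:mod} and the boundedness of $v$ give $\dist(v(t))\lesssim|\mathsf d(t)|$ for all $t$. Since $v$ is not a standing wave $e^{i(t+\theta)}Q$, the function $\mathsf d$ never vanishes.

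The functional $I_R-I_\infty$ involves only the region $r>R$ and vanishes at $e^{i\theta}Q$. Hence
\[
|I_R[v]-I_\infty[v]|\lesssim\bigl(\|v\|_{H^1(r>R)}+\|Q\|_{H^1(r>R)}\bigr)|\mathsf d|,\qquad|\mathcal V_R[v]|\lesssim R\,|\mathsf d| .
\]
Taking $R$ large and using precompactness and \eqref{Iinf}, we find
\[
\int_{t_1}^{t_2}|\mathsf d(t)|\,dt\lesssim R\bigl(|\mathsf d(t_1)|+|\mathsf d(t_2)|\bigr)\qtq{for all}t_1<t_2 .
\]
Thus $\mathsf d\in L^1(\R)$, and $\mathsf d\to0$ along some sequences $t_1\to-\infty$ and $t_2\to\infty$. This gives $\mathsf d\equiv0$, a contradiction. \qed

\section{The proof of Theorem~\ref{T}}\label{S:Proof}

Fix a small $b>0$, and define the integer $N$ by
\[
(N-1)\lambda\le1<N\lambda .
\]
By Lemma~\ref{L:mode}, $N\to\infty$ as $b\to0$, and we assume $N\ge9$. Constants in this section may depend on $b$ but not on $\delta$. By Theorem~\ref{T:trap}, it suffices to prove the second alternative of Theorem~\ref{T} for solutions with
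\begin{equation}\label{near}
\dist(u(t))\le\delta\qtq{for all}t\ge0,
\end{equation}
where $\delta=\delta(b)$ is small.

\subsection*{Approximate solutions}
Let $\cY^s$ consist of the functions with $\langle x\rangle^m(x\cdot\nabla)^kf\in H^s$ for all $m,k\ge0$. These classes are preserved by $\Lambda$. Moreover $\cY^2$ is an algebra, $K\cY^2\subset\cY^1$, and $\cY^0\subset X'$. Commuting powers of $x\cdot\nabla$ through the elliptic equations, and using $x\cdot\nabla K=-bK$, one sees that $Q$ and the coefficients of $\phi_1$ lie in $\cY^2$. So does the solution of \eqref{coef} when $|\tau|<1$ and $g_{\alpha\beta}\in\cY^0$.

Set $\phi_0=Q$. For $2\le n\le N-1$ we recursively define polynomials in $(z,\bar z)$, homogeneous of degree $n$, by
\begin{gather*}
g_n=iK{\sum}'\phi_j\phi_k\bar\phi_l-\sum_{k=2}^{n-1}\bigl(i\alpha_k\phi_{n-k}+\beta_k\Lambda\phi_{n-k}+D\phi_{n-k+1}[\gamma_k]\bigr),\\
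P_0g_n=i\alpha_nQ+\beta_n\Lambda Q+\phi_1(\gamma_n),\qquad \phi_n=\cT^+(1-P_0)g_n .
\end{gather*}
Here $\alpha_n,\beta_n$ are real, $\gamma_n$ is $\C^3$-valued, and $\sum'$ runs over $j+k+l=n$ with $0\le j,k,l<n$. Since $(N-2)\lambda<1$, the coefficients of $\phi_n$ lie in $\cY^2$ for $n\le N-2$. Those of $\phi_{N-1}$ are only claimed to lie in $X$. Put
\[
\Phi=\sum_{n=0}^{N-2}\phi_n,\qquad(\alpha,\beta,\gamma)=\sum_{n=2}^{N-1}(\alpha_n,\beta_n,\gamma_n),
\]
and define the error
\[
\cR=i(\Delta\Phi+F(\Phi))-i(1+\alpha)\Phi-\beta\Lambda\Phi-D\Phi[-i\lambda z+\gamma].
\]
By construction, $\cR$ is a polynomial with coefficients in $\cY^1$ and no terms of degree less than $N-1$. Its part of degree $N-1$ is $G:=(1-P_0)g_{N-1}$, and $\phi_{N-1}=\cT^+G$.

By induction, $\phi_n$ has angular degree $\le n$, and the second sum in $g_n$ has angular degree $\le n-1$. Also $P_0\Pi_n=0$ for $n\ge2$. The top components $\psi_n=\Pi_n\phi_n$ therefore obey a closed recursion:
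\begin{equation}\label{top}
\psi_n=\cT^+G_n,\qquad G_n:=iK\,\Pi_n{\sum}'\psi_j\psi_k\bar\psi_l\qquad(2\le n\le N-1).
\end{equation}
The same formula defines $G_N$, and we set $\psi_N^\pm=\cT^\pm G_N$. If $\cR_N$ is the part of $\cR$ of degree $N$, then
\begin{equation}\label{GN}
G_N=\Pi_N\bigl[\cR_N+iF''(Q)(\phi_1,\phi_{N-1})\bigr],
\end{equation}
where $F''(Q)(\phi,\eta)=2KQ(\phi\eta+\phi\bar\eta+\bar\phi\eta)$. We can now state the key ingredient.

\begin{proposition}[Fermi golden rule]\label{P}
For every sufficiently small $b>0$ there is $c(b)>0$ such that
\[
\|\psi_N^+(z)-\psi_N^-(z)\|_X\ge c(b)|z|^N\qtq{for all}z\in\C^3 .
\]
\end{proposition}

\begin{remark}
A solution that is bounded in $L^2$ can emit or absorb only a finite amount of radiation. If the oscillation $z(t)$ were to persist, the component of the solution in sector $N$ would thus have to be close to the outgoing response and to the incoming response at once. Proposition~\ref{P} rules this out.
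\end{remark}

\subsection*{Modulation}
By \eqref{near} and the implicit function theorem, there are $C^1$ functions $\theta(t),\mu(t),z(t)$ such that
\[
u=e^{i\theta}\bigl(\Phi(z)_\mu+\eta\bigr),\qquad P_0\eta=0,\qquad|\mu-1|+|z|+\|\eta\|_{H^1}\lesssim\delta .
\]
Define
\[
\mathsf m=\bigl(\dot\theta-\mu^2(1+\alpha),\ \tfrac{\dot\mu}\mu-\mu^2\beta,\ \dot z-\mu^2(-i\lambda z+\gamma)\bigr),
\]
and let $\Theta=\bigl(i\mathsf m_1\Phi+\mathsf m_2\Lambda\Phi+D\Phi[\mathsf m_3]\bigr)_\mu$. Equation \eqref{inls} becomes
\begin{equation}\label{eta}
(\partial_t+i\dot\theta-i\Delta)\eta=H:=i\bigl[F(\Phi_\mu+\eta)-F(\Phi_\mu)\bigr]+\mu^2\cR_\mu-\Theta .
\end{equation}
By \eqref{tri},
\begin{equation}\label{H}
\|H+\Theta-\cW\eta-G(z)\|_{X'}\lesssim\delta\bigl(\|\eta\|_X+|z|^{N-1}\bigr).
\end{equation}
Apply $P_0$ to \eqref{eta}. We have $P_0\partial_t\eta=P_0\cL\eta=P_0G=0$ and $\|P_0\Theta\|_{L^2}\sim|\mathsf m|$, so
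\[
|\mathsf m|\lesssim|\dot\theta-1|\,\|\eta\|_X+\delta\bigl(\|\eta\|_X+|z|^{N-1}\bigr).
\]
Since $|\dot\theta-1|\le|\mathsf m|+C\delta$, it follows that
\begin{equation}\label{mod}
|\mathsf m|\lesssim\delta\bigl(\|\eta\|_X+|z|^{N-1}\bigr),\quad|\dot\theta-1|\lesssim\delta,\quad|\dot z+i\lambda z|\lesssim\delta\bigl(|z|+\|\eta\|_X\bigr).
\end{equation}

From now on we restrict functions of time, other than $\theta$, to $[0,T]$ and extend them by zero. All constants are independent of $T$.

\begin{lemma}\label{L:est}
Let $2\le q\le\frac83$. Suppose $y\in C_tL^2\cap L_t^qX$ satisfies $\|y\|_{L_t^\infty L^2}\lesssim1$ and solves $(\partial_t+i\dot\theta-i\Delta)y=\cW y+g+f$ on $[0,T]$. Then, for both signs,
\[
\|y-\cS^\pm g\|_{L_t^qX}\lesssim1+\|f\|_{L_t^qX'}+\delta^{1/8}\|g\|_{L_t^qX'} .
\]
\end{lemma}

\begin{proof}
Extend $\theta$ outside $[0,T]$ with slope one. Let $\cD_\theta^\pm$ be obtained from $\cD^\pm$ by replacing $e^{-i(t-s)}$ with $e^{-i(\theta(t)-\theta(s))}$. Duhamel's formula gives, on all of $\R$,
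\[
y=\cD^\pm_\theta(\cW y+g+f)+e^\pm,\qquad|e^\pm(t)|\le|e^{it\Delta}y(0)|+|e^{i(t-T)\Delta}y(T)| .
\]
By \eqref{disp} and \eqref{mod}, $\|e^\pm\|_{L^q_tX}\lesssim1$ and
\[
\|\cD^\pm_\theta-\cD^\pm\|_{L_t^qX'\to L_t^qX}\lesssim\int\min\{1,\delta|t|\}\,\omega(t)\,dt\lesssim\delta^{1/8}.
\]
Invert $1-\cD^\pm\cW$ by Lemma~\ref{L:lin} and absorb the term $\delta^{1/8}\|y\|_{L_t^qX}$.
\end{proof}

Let $Z=\|z\|_{L^{2N}(0,T)}$ and $p=\frac{2N}{N-1}$. Lemma~\ref{L:est}, with \eqref{H} and \eqref{mod}, yields
\begin{equation}\label{first}
\|\eta\|_{L_t^pX}\lesssim1+Z^{N-1},\qquad\|\eta-\cS^+[G(z)]\|_{L_t^pX}\lesssim1+\delta^{1/8}Z^{N-1}.
\end{equation}

\subsection*{Damping of the internal mode}
We next prove that
\begin{equation}\label{damp}
z\in L^{2N}(0,\infty).
\end{equation}

\begin{proof}[Proof of \eqref{damp}]
Suppose instead that $Z\to\infty$ as $T\to\infty$. We write $o(Z^n)$ for a quantity that is at most $c(\delta)Z^n$ for large $T$, where $c(\delta)\to0$ as $\delta\to0$ and the function $c$ does not depend on $u$.

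Since $\|\eta\|_X\lesssim1$, \eqref{first} gives $\|\eta\|_{L_t^{2N}X}\lesssim Z$. So by \eqref{mod}, the function $\zeta=e^{i\lambda t}z$ obeys
\[
\|\zeta(\cdot-s)-\zeta\|_{L^{2N}(\R)}\lesssim\min\{Z,\ \delta|s|Z+|s|^{1/(2N)}\},
\]
where the last term accounts for the endpoints of $[0,T]$. Let $g$ be a fixed homogeneous polynomial of degree $n\in\{N-1,N\}$ with coefficients in $X'$. Then
\[
\cS^\pm[g(z)](t)-\cT^\pm g(z(t))=\int\cK^\pm(s)\bigl[g\bigl(e^{-i\lambda(t-s)}\zeta(t-s)\bigr)-g\bigl(e^{-i\lambda(t-s)}\zeta(t)\bigr)\bigr]ds .
\]
The inequalities of Minkowski and H\"older, together with dominated convergence in $s$, give
\begin{equation}\label{frozen}
\|\cS^\pm[g(z)]-\cT^\pm g(z)\|_{L_t^{2N/n}X}=o(Z^n).
\end{equation}
In particular, by \eqref{first},
\begin{equation}\label{second}
\|\eta-\phi_{N-1}(z)\|_{L_t^pX}=o(Z^{N-1}).
\end{equation}

Now apply $\Pi_N$ to \eqref{eta}. It annihilates $\Theta$ and $G$, which have lower angular degree. By \eqref{tri},
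\[
F(\Phi_\mu+\eta)-F(\Phi_\mu)=F'(Q_\mu)\eta+F''(Q)(\phi_1(z),\eta)+O_{X'}\bigl(\delta|z|\|\eta\|_X+\|\eta\|_X^{5/4}\bigr),
\]
and $\Pi_N$ commutes with $F'(Q_\mu)$. Using \eqref{GN}, we obtain $\Pi_NH=\cW\Pi_N\eta+G_N(z)+f$ with
\[
\|f\|_{X'}\lesssim\delta\|\Pi_N\eta\|_X+\delta|z|^N+\delta|z|\|\eta\|_X+|z|\|\eta-\phi_{N-1}(z)\|_X+\|\eta\|_X^{5/4}.
\]
We have $\frac1{2N}+\frac1p=\frac12$, and $\|\eta\|_X^{5/4}\lesssim\delta^{1/8}\|\eta\|_X^{p/2}$ because $N\ge9$. Hence \eqref{first} and \eqref{second} imply
\[
\|f\|_{L_t^2X'}\lesssim\delta\|\Pi_N\eta\|_{L_t^2X}+o(Z^N).
\]
Lemma~\ref{L:est} with $q=2$ first gives $\|\Pi_N\eta\|_{L_t^2X}\lesssim Z^N$. Combined with \eqref{frozen}, it then gives
\[
\|\Pi_N\eta-\psi_N^\pm(z)\|_{L_t^2X}=o(Z^N)\qquad\text{for both signs.}
\]
Subtracting and using Proposition~\ref{P}, we get $c(b)Z^N\le o(Z^N)$. This is a contradiction if $\delta$ is small.
\end{proof}

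\subsection*{Scattering of the remainder}
By \eqref{damp} and \eqref{first}, $\eta\in L_t^p((0,\infty);X)$. We claim that $\partial_jH=\cW\partial_j\eta+f$, where
\begin{equation}\label{grad}
\|f\|_{X'}\lesssim\delta\|\nabla\eta\|_X+\|\eta\|_X+|z|^{N-1}.
\end{equation}
The term $P_0\partial_j\eta$ is $O(\|\eta\|_X)$ by integration by parts. The terms $\nabla\cR_\mu$ and $\nabla\Theta$ are acceptable by \eqref{mod}, since the coefficients lie in $\cY^1$. The remaining terms are covered by \eqref{tri}, unless the derivative falls on $K$ and $r\le1$. In that case we use $r^{-1}K\Phi_\mu^2\in L^{4/3}\cap L^2$ and, for $g\in\{\Phi_\mu,\eta\}$,
\[
\|r^{-1}Kg\eta^2\|_{L^{4/3}}\le\|r^{-1}g\|_{L^2}\|K\eta\|_{L^4}\|\eta\|_{L^\infty}\lesssim\delta\bigl(\|\eta\|_X+\|\nabla\eta\|_X\bigr).
\]
This proves \eqref{grad}. The local theory gives $\nabla\eta\in L^p((0,T);X)$, so Lemma~\ref{L:est} applies to $\partial_j\eta$. We conclude that $\nabla\eta\in L_t^pX$ and $H,\nabla H\in L_t^pX'$ on $(0,\infty)$.

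Let $v$ be $e^{i\theta}\eta$ or one of its first spatial derivatives. Then $v$ is bounded in $L^2$ and $h=(\partial_t-i\Delta)v\in L_t^pX'$. Testing against Schwartz functions shows that $e^{-it\Delta}v(t)$ has a weak limit $v_+$. For $t>T$, write $v(t)-e^{it\Delta}v_+$ once by Duhamel's formula from time $T$, and once by Duhamel's formula from $+\infty$. Pairing the two expressions gives
\begin{align*}
\|e^{-it\Delta}v(t)-v_+\|_{L^2}^2&\le\bigl|\langle e^{-it\Delta}v(t)-v_+,\ e^{-iT\Delta}v(T)-v_+\rangle\bigr|\\
&\quad+C\int_T^t\!\int_t^\infty\omega(s'-s)\|h(s)\|_{X'}\|h(s')\|_{X'}\,ds'\,ds .
\end{align*}
The first term tends to zero as $t\to\infty$. For the second, note that $\omega(s'-s)\le\omega(t-s)^{1/2}\omega(s'-t)^{1/2}$, and that $\omega^{1/2}\in L^{p'}$ since $\frac{16}9<p'<2$. So this term is $O(\|h\|_{L^p((T,\infty);X')}^2)$. Letting $T\to\infty$, we see that $e^{-it\Delta}e^{i\theta}\eta$ converges in $H^1$ to some $u_+$.

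Finally, $z$ is Lipschitz and lies in $L^{2N}$, so $z(t)\to0$. Thus
\[
\|u(t)-e^{i\theta(t)}Q_{\mu(t)}-e^{it\Delta}u_+\|_{H^1}\to0 .
\]
Conservation of mass gives $\mu(t)^{-1-b}M[Q]\to M[u]-M[u_+]$, so $\mu(t)$ converges to some $\mu_+$ close to $1$. This proves Theorem~\ref{T}, given Proposition~\ref{P}. \qed

\section{Proof of Proposition~\ref{P}}\label{S:P}

By homogeneity and compactness of the unit sphere of $\C^3$, it is enough to prove the following form of the proposition.

\begin{prop}
If $b>0$ is sufficiently small, then $\psi_N^+(z)\ne\psi_N^-(z)$ for every $z\ne0$.
\end{prop}

\begin{proof}
In this proof $C$ and $c$ denote positive constants that are independent of $b$ and $n$. Recall that $V\le Cr^{-b}e^{-r}$.

\smallskip\noindent\emph{Step 1: reduction to radial systems.}
Let $Y_n=\Pi_n(z\cdot x)^n$. This is a harmonic polynomial of degree $n$ in $x$, and $(z\cdot x)^n-Y_n$ is divisible by $|x|^2$. As $|x|^2$ is irreducible over $\C$, we have $Y_n\not\equiv0$ for $z\ne0$. Moreover,
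\[
\Pi_n(Y_jY_kY_l)=Y_n\ \text{ if }j+k+l=n,\qquad\Delta(f(r)Y_n)=(\Delta_nf)Y_n,
\]
where $\Delta_n=\partial_r^2+\frac{2n+2}r\partial_r$.

By \eqref{top}, \eqref{coef} and induction, the part of the pair $(\psi_n,\bar\psi_n)$ that is holomorphic in $z$ equals $(A_n,B_n)Y_n$. Here $A_0=B_0=Q$, the functions $A_1,B_1$ are those of Lemma~\ref{L:mode}, and for $n\ge2$
\begin{equation}\label{sys}
\begin{aligned}
(-\Delta_n+1-n\lambda)A_n&=V(2A_n+B_n)+S_n,&\quad S_n&=K{\sum}'A_jA_kB_l,\\
(-\Delta_n+1+n\lambda)B_n&=V(A_n+2B_n)+S_n^*,&\quad S_n^*&=K{\sum}'B_jB_kA_l .
\end{aligned}
\end{equation}
For $n=1$ the same equations hold without sources. For $n=N$, the two responses give two solutions $(A^\pm,B^\pm)$ of \eqref{sys}.

For $m\ge0$, the kernel of $(-\Delta_n+m)^{-1}$ is positive and is dominated by that of
\[
\cG_nf(r):=(-\Delta_n)^{-1}f(r)=\frac1{2n+1}\int_0^\infty s\min\{1,s/r\}^{2n+1}f(s)\,ds .
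\]

\smallskip\noindent\emph{Step 2: positivity and bounds.}
We show that $A_n,B_n>0$ for $n\le N-1$, and that
\begin{equation}\label{src}
0\le S_N,S_N^*\le N^{CN}r^{-b}e^{-r/2},\qquad S_N\ge N^{-CN}\ \text{ on }(0,\tfrac12].
\end{equation}

For $2\le n\le N-1$ we have $n\lambda\le1$, so $U_n=(-\Delta_n+1-n\lambda\sigma_3)^{-1}VJ$ is a positivity preserving operator on pairs of bounded functions. Its norm is at most $\frac3{2n+1}\int rV\,dr$, which is $\le\frac12$ for $n\ge n_1$, with $n_1$ independent of $b$. For each of the remaining $n$, the operator $U_n$ converges in norm as $b\to0$ to the compact operator $(1-\Delta_n)^{-1}V_0J$. The latter has spectral radius less than one, because $L_\pm>0$ in sector $n$ when $b=0$. Hence $\sum_k\|U_n^k\|\le C$ for all $2\le n\le N-1$.

Proceeding inductively, the Neumann series gives a bounded positive solution of \eqref{sys}. The right-hand sides decay exponentially, so this solution is $O(r^{-2n-1})$ at infinity. After multiplication by $Y_n$ it lies in $X$ and solves \eqref{coef}. By uniqueness it is $(A_n,B_n)$.

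Let $m_n=\|A_n\|_{L^\infty}+\|e^{r/2}B_n\|_{L^\infty}$. Each term of $S_n$ and $S_n^*$ contains a factor $B_l$, so
\[
S_n,S_n^*\le r^{-b}e^{-r/2}{\sum}'m_jm_km_l .
\]
Since $(1-\Delta_n)e^{-r/2}\ge\frac34r^{-b}e^{-r/2}$, the bound on the Neumann series and the maximum principle for $B_n$ give $m_n\le C\sum'm_jm_km_l$. Also $m_0\le C$, and $m_1\le C$ by the normalization in Lemma~\ref{L:mode}. The sum has $O(N^2)$ terms, each with at least two nonzero indices. By induction $m_n\le(CN^2)^{2n-1}$ for $1\le n\le N-1$, which proves the upper bound in \eqref{src}.

For the lower bound, note that $Q\ge c$ on $[0,1]$. Since $A_1,B_1\le C$, a fixed compact subinterval of $(0,\infty)$ carries half of the integral $\int rV(A_1+B_1)\,dr=1$. Therefore
\[
A_1\ge(1-\Delta_1)^{-1}[V(A_1+B_1)]\ge c\qtq{on}[0,1].
\]
Let $\rho_n=1-\frac n{2N}$, and let $a_n$ be the infimum of $A_n$ on $[0,\rho_n]$. For $2\le n\le N-1$ we have
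\[
(1-\Delta_n)A_n\ge S_n\ge KQA_1A_{n-1}\ge c\,a_{n-1}\qtq{on}(0,\rho_{n-1}].
\]
Comparison with a multiple of $\rho_{n-1}^2-r^2$ gives $a_n\ge cN^{-2}a_{n-1}$. As $S_N\ge KQA_1A_{N-1}$, this completes the proof of \eqref{src}.

\smallskip\noindent\emph{Step 3: if the proposition fails, there is a decaying solution.}
Put $\kappa^2=N\lambda-1$, so that $0<\kappa^2\le\lambda\le\frac1{N-1}$. By elliptic regularity, $A^\pm Y_N$ and $B^\pm Y_N$ are bounded. Thus $A^\pm,B^\pm=O(r^{-N})$, which excludes the singular behavior $r^{-2N-1}$ at the origin. Since $V$, $S_N$ and $S_N^*$ are $O(r^{-b})$, it follows that $A^\pm$ and $B^\pm$ are bounded and regular there.

At infinity, the right-hand sides of \eqref{sys} are $O(e^{-r/2})$. The radial Green's functions then give
\[
B^\pm=O(e^{-r/2}),\qquad A^\pm=c^\pm h^\pm(r)+O(e^{-r/2}),
\]
and likewise for the derivatives. Here $h^\pm\sim r^{-N-1}e^{\pm i\kappa r}$ solve $-\Delta_Nh=\kappa^2h$, and the implicit constants may depend on $b$.

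Every monomial of degree $N$ that contains both $z$ and $\bar z$ has frequency $|\tau|\le(N-2)\lambda<1$, and so contributes equally to $\psi_N^+$ and $\psi_N^-$. Hence
\[
\psi_N^+-\psi_N^-=(A^+-A^-)Y_N+\overline{(B^+-B^-)Y_N}.
\]
Suppose this vanishes for some $z\ne0$. Then $|A^+-A^-|=|B^+-B^-|$, which forces $c^\pm=0$. Taking real parts, we obtain a real regular solution $(A,B)$ of \eqref{sys} with $n=N$, for which $A$, $A'$ and $B$ are $O(e^{-r/2})$.

\smallskip\noindent\emph{Step 4: there is no such solution when $N$ is large.}
Write $W=\kappa^2A+V(2A+B)+S_N$, so that $-\Delta_NA=W$. Then
\begin{equation}\label{flux}
r^{2N+2}A'(r)=\int_r^\infty Ws^{2N+2}\,ds\qtq{and}\int_0^\infty Ws^{2N+2}\,ds=0 .
\end{equation}
We will contradict the second identity. Set
\[
R=N^{4/3},\qquad\varphi=(1+r)^{-N},\qquad\|f\|_*=\|f/\varphi\|_{L^\infty},
\]
and let $\mathsf a=\max\{\|A\|_*,\|B\|_*\}<\infty$.

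Consider first $r\ge R$, and let $\Gamma=\sup_{r\ge R}e^{r/2}|W|<\infty$. For $s\ge r\ge R$ we have $(s/r)^{2N+2}\le e^{(s-r)/4}$. So \eqref{flux} gives $|A|\le8\Gamma e^{-r/2}$ there, and therefore $\Gamma\le8\kappa^2\Gamma+C\mathsf a+N^{CN}$. As $\kappa$ is small, we conclude that
\begin{equation}\label{tail}
\Gamma\le C\mathsf a+N^{CN},\qquad\|r(1+r)1_{r>R}A\|_*\le(\mathsf a+N^{CN})e^{-R/3}.
\end{equation}

Next, a direct computation gives $-\Delta_N\varphi\ge\frac{N(N+1)}{r(1+r)}\varphi$, and hence
\[
\|\cG_Nf\|_*\le N^{-2}\|r(1+r)f\|_* .
\]
By the choice of $R$,
\[
r(1+r)\bigl(\kappa^21_{r\le R}+3V\bigr)\le CN^{5/3}\le\tfrac12N^2 .
\]
We apply these two bounds to
\begin{align*}
A&=\cG_N\bigl[\kappa^21_{r\le R}A+V(2A+B)+S_N+\kappa^21_{r>R}A\bigr],\\
B&=(-\Delta_N+2+\kappa^2)^{-1}\bigl[V(A+2B)+S_N^*\bigr].
\end{align*}
With \eqref{src} and \eqref{tail}, they yield
\[
\mathsf a\le\tfrac12\mathsf a+N^{CN}+(\mathsf a+N^{CN})e^{-R/3},
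\]
so that $\mathsf a+\Gamma\le N^{CN}$.

Now let $\mathsf a_-$ be the larger of the $\|\cdot\|_*$ norms of the negative parts of $A$ and $B$. The kernels are positive and $S_N,S_N^*\ge0$, so the sources drop out of the corresponding estimate:
\[
\mathsf a_-\le\tfrac12\mathsf a_-+N^{CN}e^{-R/3}.
\]
Thus $W\ge S_N-(\kappa^2+3V)N^{CN}e^{-R/3}$ on $(0,R]$, while $|W|\le N^{CN}e^{-r/2}$ for $r\ge R$. Inserting these bounds and the lower bound from \eqref{src} into \eqref{flux}, we arrive at
\[
0=\int_0^\infty Wr^{2N+2}\,dr\ge N^{-CN}-N^{CN}e^{-\frac13N^{4/3}}.
\]
The right-hand side is positive for large $N$, that is, for small $b$. This contradiction proves the proposition.
\end{proof}

\end{document}
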